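\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,bm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\IR}{\mathbb R}
\newcommand{\IC}{\mathbb C}
\newcommand{\IN}{\mathbb N}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\IT}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\br}{{\bm r}}
\newcommand{\by}{{\bm y}}
\newcommand{\Int}{\mathsf I}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ev}{\mathrm e}
\newcommand{\od}{\mathrm o}
\newcommand{\jb}[1]{\langle #1\rangle}

\title[Shape holomorphy on open arcs: a short proof]
{A Short Proof of Shape Holomorphy for Boundary Integral Operators
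on Multiple Open Arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pinto, Henr\'iquez and Jerez-Hanckes showed that the weakly singular and
hypersingular operators on a finite family of open arcs, and the solutions
of the associated integral equations, depend holomorphically on the arcs in
a scale of Chebyshev--Sobolev spaces. We give a short proof of this theorem.
An explicit Fourier series places the regular part of the logarithmic kernel
in a Banach algebra of Hilbert--Schmidt kernels, and power series of
multiplication operators produce all the other kernels. The proof covers
the whole original range of indices and requires less smoothness of the arcs.
\end{abstract}

\maketitle

\section{Introduction}

A map of infinitely many parameters can be approximated by polynomials at
dimension-independent rates if it extends holomorphically to suitable
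products of ellipses \cite{CCS}. When the parameters describe a scatterer,
one obtains such extensions from \emph{shape holomorphy}, that is, from
holomorphic dependence on the parametrization of the boundary.

We consider Dirichlet and Neumann problems outside finitely many disjoint
arcs of class $C^{m,\alpha}$ in the plane. Pinto, Henr\'iquez and
Jerez-Hanckes \cite[Theorems 5.6, 5.7 and 5.11]{PHJ} established shape
holomorphy of the corresponding boundary integral operators (BIOs) and of the
solution densities, in Chebyshev--Sobolev spaces of order $s$, whenever
\begin{equation}\label{eq:old}
  m+\alpha>2+\bigl|s+\tfrac12\bigr| .
\end{equation}
Their work extends that of Henr\'iquez and Schwab on closed curves
\cite{HS}. It combines a holomorphy criterion for singular integrals from
\cite{HS}, mapping theorems from \cite[Chapter 6]{SV} for three classes of
model operators in two parities, and an embedding of H\"older spaces into
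anisotropic Sobolev spaces. Other results of this kind concern closed
boundaries in Schauder spaces \cite{LR}, Lipschitz boundaries in $L^2$
\cite{DH} and in the energy spaces \cite{HDP}, and surfaces and screens in
the energy spaces \cite{Hen}. They do not cover the scale of \cite{PHJ}.

Our proof needs none of these tools. It rests on two observations.
\begin{itemize}
\item[(i)] After the cosine substitution, the divided difference of a
parametrization has an explicit double Fourier series. This puts it in a
Sobolev algebra whose elements are Hilbert--Schmidt kernels. Taking a
logarithm in that algebra settles the Laplace kernel.
\item[(ii)] Multiplying a kernel by $a(t)b(\tau)$ composes its operator with
two multiplication operators. So multiplying it by an entire function of the
two boundary points is a norm-convergent power series of such compositions.
\end{itemize}
The only singular operator that we estimate is thus a fixed diagonal one.
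Interactions within an arc and between arcs are treated together, and the
extension is defined on one explicit open set. Condition \eqref{eq:old} is
relaxed along the way; see Condition \ref{cond}.

Several ingredients are borrowed. The cosine substitution and the splitting
of the logarithm are classical \cite{YS,SV} and are used in \cite{PHJ}.
Chebyshev expansions of the logarithm of a divided difference also appear in
\cite{CJV}. Identity \eqref{eq:BX} is the planar case of the formula of
Herriot and of Berens and Xu for $\ell^1$ Dirichlet kernels \cite{Her,BX};
see also \cite{BJX}. Expanding a curve-dependent operator in multiplication
operators is in the spirit of Calder\'on \cite{Cal}, and Lemma \ref{lem:alg}
is standard Sobolev and Gelfand theory. We prove the identity and the lemma
for completeness.

\subsection*{Outline}
Sections \ref{sec:pre} and \ref{sec:bie} fix the spaces and the integral
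equations. Section \ref{sec:ext} proves three lemmas that make (i) and (ii)
precise, and Section \ref{sec:main} deduces the theorems. Section
\ref{sec:app} discusses wave scattering, and Section \ref{sec:con} concludes.

\section{Preliminaries}\label{sec:pre}

We write $I=[-1,1]$, $\IT=\IR/2\pi\IZ$ and $\jb k=(1+|k|^2)^{1/2}$. The dot
product on $\IC^2$ is bilinear. A map between open subsets of complex Banach
spaces is holomorphic if it is complex Fr\'echet differentiable. Bounded
multilinear maps and inversion are holomorphic, and so are compositions and
locally uniform limits of holomorphic maps \cite{Muj}.

\subsection{Arc parametrizations}
Fix $M,m\in\IN$ and $\alpha\in[0,1]$, with $C^{m,0}=C^m$, and equip
$\cX=C^{m,\alpha}(I,\IC^2)^M$ with the maximum of the $M$ norms. We call
$\br=(r_1,\dots,r_M)\in\cX$ \emph{admissible} if each $r_i$ is real-valued
and injective with $r_i'\neq0$ on the closed interval $I$, and the arcs
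$\Gamma_i=r_i(I)$ are pairwise disjoint.

Throughout, $K\subset\cX$ is a compact set of admissible configurations, and
$K_\delta$ is its open $\delta$-neighborhood in $\cX$. The case in \cite{PHJ}
is $K=K^1\times\dots\times K^M$, for which
$K_\delta=K^1_\delta\times\dots\times K^M_\delta$.

\begin{lemma}\label{lem:bdd}
If $f$ is holomorphic on an open set containing $K$, then $f$ is holomorphic
and bounded on $K_\delta$ for all small $\delta>0$.
\end{lemma}
\begin{proof}
The set where $\|f\|<1+\max_K\|f\|$ is open and contains the compact set $K$.
\end{proof}

\subsection{Periodic Sobolev spaces}
The space $H^s(\IT^d)$ has the norm
$\|u\|_s^2=\sum_k\jb k^{2s}|\hat u_k|^2$. We write $H^s=H^s(\IT)$, and
$H^s_\ev$, $H^s_\od$ for its even and odd parts. Recall that $H^s$ embeds
compactly in $H^{s'}$ for $s'<s$, and that
\begin{equation}\label{eq:emb}
  C^{k,\alpha}(\IT)\hookrightarrow H^\rho\qquad(\rho<k+\alpha).
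\end{equation}
Indeed, for $v=u^{(k)}$, Parseval's identity for $v(\cdot+2^{-j})-v$ gives
$\sum_{2^j\le|n|<2^{j+1}}|\hat v_n|^2
\lesssim2^{-2j\alpha}\|v\|^2_{C^{0,\alpha}}$.

\begin{lemma}\label{lem:alg}
Let $\rho>d/2$.
\begin{itemize}
\item[(i)] If $|s|\le\rho$, then $\|au\|_s\lesssim\|a\|_\rho\|u\|_s$. In
particular, $H^\rho(\IT^d)$ is a Banach algebra under an equivalent norm.
\item[(ii)] If $\Phi$ is holomorphic on $\{\operatorname{Re}z>0\}$, then
$a\mapsto\Phi\circ a$ is holomorphic from the open set
$\{a\in H^\rho(\IT^d):\operatorname{Re}a>0\text{ on }\IT^d\}$ into
$H^\rho(\IT^d)$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) By duality we may take $s\ge0$. Distinguishing $|k|\le|n|$ from
$|k|>|n|$ gives
$\jb{k+n}^s\lesssim\jb n^s+\jb k^\rho\jb n^{s-\rho}$. By Young's inequality,
\[
  \|au\|_s\lesssim\|u\|_s\sum_k|\hat a_k|
  +\|a\|_\rho\sum_n\jb n^{s-\rho}|\hat u_n| .
\]
Now apply Cauchy--Schwarz, using $\sum_n\jb n^{-2\rho}<\infty$.

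(ii) A character $\chi$ of the algebra satisfies
$|\chi(e^{\imath\theta_j})|^k\lesssim\jb k^\rho$ for all $k\in\IZ$, so
$|\chi(e^{\imath\theta_j})|=1$. As trigonometric polynomials are dense,
$\chi$ is a point evaluation. An element on which no character vanishes is
invertible \cite[Theorem 11.5]{Rud}. Hence $z-a$ is invertible for $z$
outside the range of $a$, and
\[
  \Phi\circ a=\frac1{2\pi\imath}\oint\Phi(z)(z-a)^{-1}\dd z
\]
along a circle in the right half-plane around that range. The circle can be
kept fixed near a given $a$, so the integral is holomorphic in $a$.
\end{proof}

\subsection{Chebyshev spaces}
The four scales of \cite[Section 2.2]{PHJ} are obtained by lifting a function
$u$ on $I$ to $(0,\pi)$ and extending it evenly or oddly:
\[
\begin{array}{c|cccc}
 \text{space}&T^s&W^s&U^s&Y^s\\\hline
 \text{lift}&u(\cos\theta)\sin\theta&u(\cos\theta)&u(\cos\theta)
   &u(\cos\theta)\sin\theta\\
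 \text{image}&H^s_\ev&H^s_\ev&H^s_\od&H^s_\od
\end{array}
\]
Each lift is an isomorphism onto the space in the last row, and we take this
as the definition for all $s\in\IR$. For a kernel $k$ on $I^2$, the integral
operator from the $T$-scale to the $W$-scale lifts to
\[
  (\Int[k]w)(\theta)=\int_0^\pi k(\cos\theta,\cos\phi)\,w(\phi)\dd\phi .
\]
Operators are first defined on trigonometric polynomials and then extended by
continuity. Our kernels are $O(1+|\log|t-\tau||)$, so $\Int[k]$ is bounded in
the supremum norm. By density, the integral formula therefore remains valid
for $w\in H^\rho_\ev$ with $\rho>\frac12$.

Set $\Lambda=\Int[\log|t-\tau|]$. The classical expansion
$\log|\cos\theta-\cos\phi|=-\log2-2\sum_{n\ge1}n^{-1}\cos n\theta\cos n\phi$
shows that $\Lambda$ is the restriction to even functions of the multiplier
\begin{equation}\label{eq:Lam}
  \Lambda e^{\imath n\theta}=\ell_ne^{\imath n\theta},\qquad
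  \ell_0=-\pi\log2,\qquad \ell_n=-\pi/|n|\quad(n\ne0).
\end{equation}
Also $\partial_\theta\Lambda\partial_\theta\sin n\theta=\pi n\sin n\theta$
for $n\ge1$. Thus $\Lambda:H^s_\ev\to H^{s+1}_\ev$ and
$\partial_\theta\Lambda\partial_\theta:H^s_\od\to H^{s-1}_\od$ are
isomorphisms for every $s$.

\section{Boundary Value Problems and Boundary Integral Formulation}
\label{sec:bie}

The setting is that of \cite[Section 3]{PHJ}, which uses the layer potential
theory of \cite[Chapter 6]{McL}. Let $\mathcal P$ be a second-order operator
with constant coefficients on $\IC^N$-valued functions, $N\in\{1,2\}$. One
solves $\mathcal Pu=0$ outside $\Gamma=\bigcup_i\Gamma_i$, with locally finite
energy and a condition at infinity. On $\Gamma$ one prescribes either the
trace $f^D$ or the conormal derivative $f^N$, both entire on $\IC^2$. We write
$\mathbf T^s,\mathbf W^s,\mathbf U^s,\mathbf Y^s$ for the $NM$-fold products
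of the Chebyshev spaces.

The fundamental solution is assumed to have the form
\begin{equation}\label{eq:G}
  G(x,y)=A(x,y)\log|x-y|^2+B(x,y),
\end{equation}
where $A=F_1((x-y)\cdot(x-y))$ and $B=F_2((x-y)\cdot(x-y))$, the functions
$F_1,F_2:\IC\to\IC^{N\times N}$ are entire, and $F_1(0)$ is invertible. The
weakly singular BIO $\mathsf V_\br$ and the hypersingular BIO $\mathsf W_\br$
have the blocks
\begin{align}
  (V_{ij}\lambda)(t)&=\int_I G(r_i(t),r_j(\tau))\lambda(\tau)\dd\tau,
  \nonumber\\
  (W_{ij}\mu)(t)&=\frac{\mathrm d}{\mathrm dt}(V_{ij}\mu')(t)
   +\int_I\widetilde G_{ij}(t,\tau)\mu(\tau)\dd\tau. \label{eq:maue}
\end{align}
Here, with $u_i=(r_i,r_i')$ and entire
$\widetilde A,\widetilde B:\IC^4\times\IC^4\to\IC^{N\times N}$,
\[
  \widetilde G_{ij}(t,\tau)
  =\widetilde A(u_i(t),u_j(\tau))\log|r_i(t)-r_j(\tau)|^2
   +\widetilde B(u_i(t),u_j(\tau)).
\]
This includes the tangent-dependent factors of \cite[Remark 4.20]{PHJ}.

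The operator $\mathsf V_\br$ is the trace of the single layer potential. As
in \cite{PHJ}, the Maue-type formula \eqref{eq:maue} is assumed to represent
the conormal derivative of the double layer potential. We allow it to do so
with or without the Jacobian factor $|r_i'|$. The integral equations are
\begin{equation}\label{eq:bie}
  \mathsf V_\br\bm\lambda_\br=(f^D\circ r_i)_{i=1}^M,\qquad
  \mathsf W_\br\bm\mu_\br=(J_i\,f^N\circ r_i)_{i=1}^M,
\end{equation}
where accordingly $J_i=(r_i'\cdot r_i')^{1/2}$ or $J_i=1$.

Under the lifts, both derivatives in \eqref{eq:maue} become
$-\partial_\theta$. Thus $V_{ij}$ becomes $\Int[G(r_i(t),r_j(\tau))]$, and
\begin{equation}\label{eq:Wlift}
  W_{ij}=\partial_\theta V_{ij}\partial_\theta
   +\sin\theta\;\Int[\widetilde G_{ij}]\,\sin\theta ,
\end{equation}
where functions act by multiplication. For the solution maps we need the
remaining standing hypothesis of \cite{PHJ}.

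\begin{assumption}\label{ass}
For each $\br\in K$, the layer potentials satisfy the condition at infinity,
and the homogeneous Dirichlet and Neumann problems have only the zero
solution.
\end{assumption}

\begin{lemma}\label{lem:inj}
Under Assumption \ref{ass}, $\mathsf V_\br$ is injective on $\mathbf T^0$ and
$\mathsf W_\br$ is injective on $\mathbf U^1$, for each $\br\in K$.
\end{lemma}
\begin{proof}
H\"older's inequality gives $T^0\hookrightarrow L^p(I)$ for $1<p<4/3$. If
$\mu\in U^1$, then $\mu(\pm1)=0$ and $\mu'\in T^0$. Continue each arc to a
closed Lipschitz curve and extend the densities by zero. By Sobolev embedding
they lie in $H^{-1/2}$ and $H^{1/2}$ of these curves, respectively.

For such densities we have the following \cite[Theorem 6.11]{McL}. The
potentials have locally finite energy on either side and depend continuously
on the density. The single layer potential has no jump, and its conormal
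derivative jumps by minus the density. The double layer potential jumps by the
density, and its conormal derivative has no jump.

So an element of either kernel generates a solution of the corresponding
homogeneous problem. That solution is zero, hence so are its jumps, and hence
so is the density.
\end{proof}

\section{Holomorphic Extensions}\label{sec:ext}

In this section we fix a number $\nu$ with
\begin{equation}\label{eq:nu}
  \tfrac12<\nu<m+\alpha-1 .
\end{equation}
We identify a function $f$ on $I$ with $f(\cos\theta)$. By \eqref{eq:emb}, the
maps $r\mapsto r\in H^{\nu+1}_\ev$ and $r\mapsto r'\in H^\nu_\ev$ are then
bounded on $C^{m,\alpha}(I)$. Let $\cA$ be the space of functions $f$ on $I^2$
with $f(\cos\theta,\cos\phi)\in H^{\nu+1/2}(\IT^2)$, with the induced norm.
Since $\nu+\frac12>1$, Lemma \ref{lem:alg} applies to $\cA$.

\subsection{Divided differences}
For $r\in C^1(I)$, put
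\[
  Dr(t,\tau)=\frac{r(t)-r(\tau)}{t-\tau}
  =\int_0^1r'(\eta t+(1-\eta)\tau)\dd\eta .
\]

\begin{lemma}\label{lem:D}
The linear map $D:C^{m,\alpha}(I)\to\cA$ is bounded.
\end{lemma}
\begin{proof}
Let $t=\cos\theta$, $\tau=\cos\phi$ and $T_n(t)=\cos n\theta$. The Poisson
kernel
\[
  P_z(t)=\frac{1-z^2}{1-2zt+z^2}
  =\sum_{k\in\IZ}z^{|k|}e^{\imath k\theta}=1+2\sum_{n\ge1}z^nT_n(t),
  \qquad|z|<1,
\]
satisfies $(1-z^2)DP_z(t,\tau)=2zP_z(t)P_z(\tau)$. Comparing the coefficients
of $z^{n+1}$ gives
\begin{equation}\label{eq:BX}
  D(T_{n+1}-T_{n-1})(t,\tau)
  =\sum_{|k|+|l|=n}e^{\imath(k\theta+l\phi)},\qquad n\ge1 .
\end{equation}

Affine functions have constant divided differences, so we may assume
$r(\pm1)=0$. Then
\[
  g(t):=\frac{r(t)}{1-t^2}=\tfrac12\bigl(Dr(t,-1)-Dr(t,1)\bigr)
\]
belongs to $C^{m-1,\alpha}(I)$, by the integral formula for $D$. The function
$h(\theta)=g(\cos\theta)\sin\theta$ is odd and continuous. Off $\pi\IZ$ it
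equals $r(\cos\theta)/\sin\theta$, so
\[
  h'(\theta)=-r'(\cos\theta)-g(\cos\theta)\cos\theta .
\]
The right-hand side lies in $C^{m-1,\alpha}(\IT)$. Therefore
$h\in C^{m,\alpha}(\IT)$, with norm $\lesssim\|r\|_{C^{m,\alpha}}$, and
\eqref{eq:emb} yields
\[
  h=\sum_{n\ge1}b_n\sin n\theta,\qquad
  \sum_{n\ge1}n^{2\nu+2}|b_n|^2\lesssim\|r\|_{C^{m,\alpha}}^2 .
\]
Multiplying by $\sin\theta$ gives $r=-\frac12\sum_nb_n(T_{n+1}-T_{n-1})$. By
\eqref{eq:BX},
\[
  Dr(\cos\theta,\cos\phi)
  =-\frac12\sum_{(k,l)\neq(0,0)}b_{|k|+|l|}\,e^{\imath(k\theta+l\phi)} .
\]
There are $4n$ pairs with $|k|+|l|=n$. Hence the series converges uniformly,
and
$\|Dr\|_\cA^2\lesssim\sum_nn\cdot n^{2\nu+1}|b_n|^2
\lesssim\|r\|_{C^{m,\alpha}}^2$.
\end{proof}

\subsection{The logarithmic kernel}
For $\br\in\cX$, define
\[
  q_{ii}=Dr_i\cdot Dr_i,\qquad
  q_{ij}(t,\tau)=(r_i(t)-r_j(\tau))\cdot(r_i(t)-r_j(\tau))\quad(i\ne j).
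\]
By Lemma \ref{lem:D}, each $\br\mapsto q_{ij}$ is a continuous quadratic map
from $\cX$ to $\cA$. Hence
\[
  \cO=\{\br\in\cX:\operatorname{Re}q_{ij}>0\text{ on }I^2
  \text{ for all }i,j\}
\]
is open. It does not depend on $\nu$, and it contains every admissible
configuration. For $\br\in\cO$, set
\[
  L_{ij}=2\delta_{ij}\Lambda+\Int[\log q_{ij}] .
\]
For admissible $\br$, this is the operator with kernel
$\log|r_i(t)-r_j(\tau)|^2$.

\begin{lemma}\label{lem:L}
Let $|s+\frac12|\le\nu$. Then
$\br\mapsto L_{ij}\in\cL(H^s_\ev,H^{s+1}_\ev)$ is holomorphic on $\cO$, and
$L_{ij}-2\delta_{ij}\Lambda$ is compact.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:alg}(ii), $\br\mapsto\log q_{ij}\in\cA$ is holomorphic on
$\cO$. Let $f\in\cA$, and let $\hat f_{k,l}$ be the Fourier coefficients of
$f(\cos\theta,\cos\phi)$. The squared Hilbert--Schmidt norm of
$\Int[f]:H^s_\ev\to H^{s+1}_\ev$ is at most a constant times
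\[
  \sum_{k,l}\jb k^{2s+2}\jb l^{-2s}|\hat f_{k,l}|^2
  \le\sum_{k,l}\jb{(k,l)}^{2\max\{s+1,\,1,\,-s\}}|\hat f_{k,l}|^2
  \le\|f\|_\cA^2 ,
\]
because the maximum is at most $\nu+\frac12$. So $f\mapsto\Int[f]$ is a
bounded linear map from $\cA$ into the compact operators.
\end{proof}

\subsection{Entire factors}
Let $\Phi(x,y)=\sum_{a,b}c_{ab}x^ay^b$ be entire on $\IC^n\times\IC^n$, where
$a$ and $b$ are multi-indices. For $n$-tuples $u,v$ of functions and an
operator $X$, define
\begin{equation}\label{eq:Phi}
  \Phi[u,v]X=\sum_{a,b}c_{ab}\,u^aXv^b .
\end{equation}
For matrix-valued $\Phi$, this definition and the next lemma apply entrywise.

\begin{lemma}\label{lem:Phi}
Let $\rho>\frac12$ and $|s|,|s'|\le\rho$. Let $u,v\in(H^\rho_\ev)^n$ and
$X\in\cL(H^s_\ev,H^{s'}_\ev)$.
\begin{itemize}
\item[(i)] The map $(u,v,X)\mapsto\Phi[u,v]X\in\cL(H^s_\ev,H^{s'}_\ev)$ is
holomorphic. If $X$ is compact, so is $\Phi[u,v]X$.
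\item[(ii)] If $X=\Int[k]$, then
$\Phi[u,v]X=\Int[\Phi(u(t),v(\tau))\,k(t,\tau)]$.
\item[(iii)] If $s'=s+1$, then $\Phi[u,u]\Lambda-\Phi(u,u)\Lambda$ is compact.
\end{itemize}
\end{lemma}
\begin{proof}
By Lemma \ref{lem:alg}(i),
$\|u^aXv^b\|\le(C\|u\|_\rho)^{|a|}(C\|v\|_\rho)^{|b|}\|X\|$. Since $\Phi$ is
entire, \eqref{eq:Phi} is a series of continuous polynomials in $(u,v,X)$ that
converges in norm, uniformly on bounded sets. This proves (i).

Statement (ii) holds for monomials, and the series for $\Phi(u(t),v(\tau))$
converges uniformly on $I^2$. So it holds for $\Phi$.

The operator in (iii) is the norm-convergent sum
$\sum c_{ab}\,u^a(\Lambda u^b-u^b\Lambda)$. It therefore suffices to show that
$\Lambda g-g\Lambda:H^s\to H^{s+1}$ is compact for $g\in H^\rho$. This
operator depends linearly and continuously on $g$, so by density we may take
$g=e^{\imath k\theta}$. It then maps $e^{\imath j\theta}$ to
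$(\ell_{j+k}-\ell_j)e^{\imath(j+k)\theta}$. By \eqref{eq:Lam},
$\ell_{j+k}-\ell_j=O(j^{-2})$ as $|j|\to\infty$. So it maps $H^s$ boundedly
into $H^{s+2}$, which embeds compactly in $H^{s+1}$.
\end{proof}

\section{Shape Holomorphy of Domain-to-Solution Maps}\label{sec:main}

\begin{condition}\label{cond}
In statements about $\mathsf V_\br$ and $\bm\lambda_\br$, we assume
\[
  m+\alpha>1+\max\bigl\{\tfrac12,\,|s+\tfrac12|\bigr\}.
\]
In statements about $\mathsf W_\br$ and $\bm\mu_\br$, we assume
\[
  m+\alpha>1+\max\bigl\{\tfrac12,\,|s-\tfrac12|\bigr\}.
\]
\end{condition}

Inequality \eqref{eq:old}, which is \cite[Condition 5.1]{PHJ}, implies both
requirements, since $|s-\frac12|\le|s+\frac12|+1$.

\subsection{Boundary integral operators}

\begin{theorem}\label{thm:op}
Under Condition \ref{cond}, the maps
\[
  \br\mapsto\mathsf V_\br\in\cL(\mathbf T^s,\mathbf W^{s+1}),\qquad
  \br\mapsto\mathsf W_\br\in\cL(\mathbf U^s,\mathbf Y^{s-1})
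\]
extend holomorphically from the admissible configurations to $\cO$. Their
values are Fredholm operators of index zero. The extensions are bounded on
$K_\delta$ for all small $\delta>0$.
\end{theorem}
\begin{proof}
For $\mathsf V_\br$, choose $\nu\ge|s+\frac12|$ satisfying \eqref{eq:nu}. For
$\br\in\cO$, define
\[
  V_{ij}=A[r_i,r_j]L_{ij}+B[r_i,r_j]\Int[1].
\]
Apply Lemma \ref{lem:L}, and Lemma \ref{lem:Phi} with $\rho=\nu+\frac12$ and
$s'=s+1$. They show that $V_{ij}$ is holomorphic in $\br$ as an operator from
$H^s_\ev$ to $H^{s+1}_\ev$, and that it has the kernel
$G(r_i(t),r_j(\tau))$ when $\br$ is admissible. Since $\Int[1]$ has rank one
and $A(x,x)=F_1(0)$, they also give
\begin{equation}\label{eq:princ}
  V_{ij}=2\delta_{ij}F_1(0)\Lambda+\text{compact}.
\end{equation}
So $\mathsf V_\br$ is a compact perturbation of an isomorphism.

For $\mathsf W_\br$, choose $\nu\ge|s-\frac12|$ satisfying \eqref{eq:nu}, and
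use \eqref{eq:Wlift}. The first part of the proof applies at the index $s-1$.
Hence $\partial_\theta V_{ij}\partial_\theta:H^s_\od\to H^{s-1}_\od$ is
holomorphic in $\br$, and it equals
$2\delta_{ij}F_1(0)\partial_\theta\Lambda\partial_\theta$ up to a compact
operator. Extend $\Int[\widetilde G_{ij}]$ to $\cO$ by
\[
  \widetilde A[u_i,u_j]L_{ij}+\widetilde B[u_i,u_j]\Int[1],
  \qquad u_i=(r_i,r_i')\in(H^\nu_\ev)^4 .
\]
The map $\br\mapsto L_{ij}$ is holomorphic into
$\cL(H^{s-1}_\ev,H^s_\ev)$, and hence into
$\cL(H^{s-1/2}_\ev,H^{s-1/2}_\ev)$. By Lemma \ref{lem:Phi} with $\rho=\nu$,
this extension is holomorphic into the latter space as well. The embedding
$H^s\hookrightarrow H^{s-1/2}$ is compact. So the second term of
\eqref{eq:Wlift}, as an operator from $H^s_\od$ to $H^{s-1}_\od$, is compact
and holomorphic in $\br$. Thus $\mathsf W_\br$ is also a compact perturbation
of an isomorphism.

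Boundedness on $K_\delta$ follows from Lemma \ref{lem:bdd}.
\end{proof}

\begin{remark}
The radii in \cite[Theorem 5.6]{PHJ} are also required to satisfy certain
upper bounds, which hold for all small $\delta$. So Theorem \ref{thm:op}
contains that statement. Note also that \eqref{eq:maue} uses $V_{ij}$ at the
index $s-1$, and that for $s<0$ inequality \eqref{eq:old} does not imply its
counterpart at $s-1$. The gain in Condition \ref{cond} is what lets us reach
the full range \eqref{eq:old} for $\mathsf W_\br$.
\end{remark}

\subsection{Solutions}

\begin{theorem}\label{thm:sol}
Under Condition \ref{cond} and Assumption \ref{ass}, the equations
\eqref{eq:bie} are uniquely solvable for each $\br\in K$. The maps
\[
  K\ni\br\mapsto\bm\lambda_\br\in\mathbf T^s,\qquad
  K\ni\br\mapsto\bm\mu_\br\in\mathbf U^s
\]
have bounded holomorphic extensions to $K_\delta$ for some $\delta>0$.
\end{theorem}
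\begin{proof}
Let $\br\in K$. Put $s_1=\max\{s,0\}$ for $\mathsf V_\br$ and
$s_1=\max\{s,1\}$ for $\mathsf W_\br$. Condition \ref{cond} also holds at
$s_1$. At that index the operator is injective by Lemma \ref{lem:inj}, and
hence surjective by Theorem \ref{thm:op}. Its range at the index $s$ is
therefore dense. Being Fredholm of index zero, it is invertible at the index
$s$ too.

Take $\nu$ as in the previous proof. Summing Taylor series in the algebra
$H^{\nu+1}_\ev$ shows that $f^D\circ r_i$ and $f^N\circ r_i$ are entire in
$\br$ with values in that algebra. Since $r_i'\cdot r_i'=q_{ii}(t,t)$, Lemma
\ref{lem:alg}(ii) shows that $J_i\in H^\nu_\ev$ is holomorphic on $\cO$. We
have $s+1\le\nu+1$ in the Dirichlet case and $s-1\le\nu$ in the Neumann case.
So the right-hand sides of \eqref{eq:bie} are holomorphic on $\cO$, with
values in $\mathbf W^{s+1}$ and $\mathbf Y^{s-1}$, respectively.

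The subset of $\cO$ on which the operator is invertible is open and contains
$K$. The solution is holomorphic there because inversion is holomorphic. Now
apply Lemma \ref{lem:bdd}.
\end{proof}

\subsection{Parametric holomorphy}
Let $\mathrm U=[-1,1]^\IN$. Let $\br^0,\bm k_1,\bm k_2,\ldots\in\cX$ be
real-valued, and put
\[
  \br_\by=\br^0+\sum_{n\ge1}y_n\bm k_n\quad(\by\in\mathrm U),\qquad
  b_n=\|\bm k_n\|_\cX .
\]
Separate expansions of the $M$ arcs take this form after interlacing their
terms, as in \cite[Section 5.3]{PHJ}. For $\rho>1$, let
$\mathcal E_\rho=\{(w+w^{-1})/2:1\le|w|\le\rho\}$.

Let $\bm b=(b_n)\in\ell^p$ with $0<p<1$. Following \cite{CCS}, a bounded map
on $\mathrm U$ is \emph{$(\bm b,p,\varepsilon)$-holomorphic} if there is a
constant $C$ with the following property. Whenever $\rho_n>1$ and
$\sum_n(\rho_n-1)b_n\le\varepsilon$, the map extends to a product of open sets
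$O_n\supset\mathcal E_{\rho_n}$, and the extension is holomorphic in each
variable and bounded by $C$ on $\prod_n\mathcal E_{\rho_n}$.

\begin{theorem}\label{thm:par}
Suppose that $\bm b\in\ell^p$ with $0<p<1$ and that every $\br_\by$ is
admissible. Let Condition \ref{cond} hold, and let Assumption \ref{ass} hold
for $K=\{\br_\by:\by\in\mathrm U\}$. Then
$\by\mapsto\bm\lambda_{\br_\by}\in\mathbf T^s$ and
$\by\mapsto\bm\mu_{\br_\by}\in\mathbf U^s$ are
$(\bm b,p,\varepsilon)$-holomorphic for some $\varepsilon>0$. They are
continuous in the product topology.
\end{theorem}
\begin{proof}
The series converges uniformly on $\mathrm U$. So $\by\mapsto\br_\by$ is
continuous and $K$ is compact. Take $\delta$ from Theorem \ref{thm:sol}, and
put $\varepsilon=\delta/2$ and
$O_n=\{z\in\IC:\operatorname{dist}(z,I)<\rho_n-1\}$. This set contains
$\mathcal E_{\rho_n}$, because for $1\le|w|\le\rho_n$,
\[
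  \bigl|\tfrac12(w+w^{-1})-\cos\arg w\bigr|
  \le\tfrac12(\rho_n-\rho_n^{-1})<\rho_n-1 .
\]
Given $\bm z\in\prod_nO_n$, choose $y_n\in I$ nearest to $z_n$. Then
$\|\br_{\bm z}-\br_\by\|_\cX\le\sum_n(\rho_n-1)b_n<\delta$, so
$\br_{\bm z}\in K_\delta$. Since $\br_{\bm z}$ is affine in each $z_n$,
composition with the extensions of Theorem \ref{thm:sol} proves all the
claims.
\end{proof}

\begin{remark}
The smallness conditions in \cite[Assumption 5.9]{PHJ} serve there only to
deduce that every $\br_\by$ is admissible. We assume admissibility itself. A
bound on the derivatives of the perturbations would not suffice, since it does
not keep an almost closed arc from crossing itself.
\end{remark}

\section{Applications to Wave Scattering}\label{sec:app}

For $\mathcal P=-\Delta-\kappa^2$ with $\kappa>0$, the fundamental solution
$G=\frac\imath4H_0^{(1)}(\kappa|x-y|)$ has the form \eqref{eq:G}. Here
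$F_1(z)=-\frac1{4\pi}J_0(\kappa\sqrt z)$, with $J_0$ the Bessel function.
Maue's formula \cite{Mon} is \eqref{eq:maue}, with the Jacobian factor and
with
$\widetilde G_{ij}=\kappa^2\,r_i'(t)\cdot r_j'(\tau)\,G(r_i(t),r_j(\tau))$.
Under the Sommerfeld condition, Assumption \ref{ass} follows from Rellich's
lemma, because $\IR^2\setminus\Gamma$ is connected. Hence all three theorems
apply to sound-soft and sound-hard arcs.

\begin{remark}
The proof of Theorem \ref{thm:op} uses only that $A$ and $B$ are entire and
that $A(x,x)$ is a constant invertible matrix. It also accommodates the two
further kinds of terms in the elastic kernels of \cite[Section 6.2]{PHJ}.

The first kind is an entire multiple of $(x-y)(x-y)^\top/|x-y|^2$. On the arcs
this matrix equals $p_{ij}p_{ij}^\top/q_{ij}$, where $p_{ii}=Dr_i$ and
$p_{ij}=r_i(t)-r_j(\tau)$ for $i\ne j$. Its entries are holomorphic on $\cO$
with values in $\cA$.

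The second kind lifts to $\sin\theta\,aS\partial_\theta$ or
$\partial_\theta Sa\sin\theta$, where $S$ is built like $V_{ij}$ and
$a\in H^\nu_\ev$ is linear in a tangent vector. These operators map
$H^s_\od\to H^{s-1/2}_\od$ and $H^{s-1/2}_\od\to H^{s-1}_\od$, respectively.

Both kinds are therefore compact perturbations that are holomorphic in $\br$.
\end{remark}

\section{Conclusions}\label{sec:con}

Theorems \ref{thm:op}, \ref{thm:sol} and \ref{thm:par} recover the operator,
solution and parametric holomorphy theorems of \cite{PHJ} from one estimate
for divided differences and the algebra property of Sobolev spaces. They hold
on a larger range of indices. For example, $m+\alpha>\frac32$ suffices both
for the Dirichlet problem at $s=-\frac12$ and for the Neumann problem at
$s=\frac12$, where \eqref{eq:old} requires $m+\alpha>2$ and $m+\alpha>3$,
respectively. We do not claim that Condition \ref{cond} is optimal.

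\end{document}
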